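\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\Hess}{\operatorname{Hess}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\title[Cohomology endomorphisms of flag manifolds]{A Classification of Cohomology Endomorphisms of Flag Manifolds beyond Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We classify the graded endomorphisms of the rational cohomology ring of $G/P$, for every simple group $G$ not of type $A$ and every parabolic subgroup $P$. The automorphisms come from linear maps normalizing both Weyl groups, apart from one coincidence involving the six-dimensional quadric. For exceptional $G$, every other endomorphism vanishes in positive degrees. For classical $G$, further endomorphisms occur only on an explicit list of flag manifolds, and they factor through the cohomology of a sphere, a quadric or a spinor variety. In particular, we determine the generalized Grassmannians for which the analogue of Hoffman's conjecture holds. The proof applies first-order differential operators to the defining relations along a cone on which all but one of them vanish.
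\end{abstract}
\maketitle

\section{Introduction}
Borel's theorem presents the rational cohomology of a flag manifold $G/P$ in terms of the invariants of two Weyl groups \cite{Borel}. The graded endomorphisms of this ring classify the self-maps of the rationalization of $G/P$ \cite{GH,DHZ}, and they control the degrees and Lefschetz numbers of self-maps of $G/P$. In this paper, we determine the graded endomorphisms
\[
 \varphi\colon H^*(G/P;\Q)\longrightarrow H^*(G/P;\Q)
\]
when $G$ is simple and not of type $A$.

The problem was first studied in type $A$. Glover--Homer \cite{GH} find self-maps that factor through a projective space, and Hoffman--Homer \cite{HH} conjecture a description of the automorphisms. For Grassmannians, Hoffman \cite{Hoffman} classifies the endomorphisms that are nonzero on $H^2$. His conjecture that all others are trivial was recently proved by Lin \cite{Lin}.

In the other types, the known results concern mainly the two extreme choices of $P$. For a Borel subgroup, Papadima \cite{Papadima} determines the automorphisms, and Duan--Zhao \cite{DZ} determine the endomorphisms for the orthogonal and symplectic groups. For a maximal parabolic subgroup, Duan \cite{Duan} studies self-maps of spinor varieties, and Duan--Huang--Zhao \cite{DHZ} classify the self-maps of nonzero degree by their action on cohomology. To our knowledge, the automorphisms for general $P$ were not known, and the noninvertible endomorphisms had not been classified even for maximal $P$.

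Our main result, Theorem~\ref{thm:main}, settles both questions. With one explicit exception, each automorphism is a linear substitution in the Borel presentation. For the five exceptional groups, each noninvertible endomorphism is trivial. For the classical groups this is false, and we list the ways in which it fails. For example, the analogue of Hoffman's conjecture fails for the Lagrangian Grassmannian $LG(n,2n)$, $n\ge2$, exactly when $n$ is odd. We do not treat type $A$, and we do not decide which endomorphisms are induced by maps before rationalization.

Our method resembles the first proof of the Murnaghan--Nakayama rule of Hiep--Thuy \cite{HT}. They use Newton's identity to express a coefficient as a first-order operator applied to a product, evaluated at a point where some factors vanish. Terms with two vanishing factors drop out, and a single vanishing factor leaves a closed formula. Our operators are the gradients of the basic invariants $f_1,\ldots,f_r$, and our vanishing factors are $f_1,\ldots,f_{r-1}$. The outcome is a commutation rule
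\[
 D\varphi=\kappa\,\varphi D+\lambda\,\varphi\sE,
\]
where $\sE$ is the Euler derivation, $D$ is the gradient of $f_2$, $\kappa$ is a scalar (a matrix in type $D_4$), and $\lambda$ is a cohomology class. A second application of the same mechanism shows that, if $\varphi$ is nonzero on $H^2$, then $\lambda=0$ unless a quadric is involved.

Two ingredients have earlier sources. Passing from cohomology to a reduced deformation of it, as in Lemma~\ref{lem:evaluate}, is also the device of Lin \cite{Lin}, who uses the quantum cohomology of the Grassmannian. The product in Section~\ref{sec:gradient} is Arnold's linearized convolution of invariants \cite{Arnold}. Lemma~\ref{lem:product} belongs to the theory of Frobenius structures on orbit spaces \cite{Dubrovin}; we include a proof.

Section~\ref{sec:notation} fixes the notation and states the classification. Section~\ref{sec:rule} proves the commutation rule. Sections~\ref{sec:exceptional} and~\ref{sec:classical} apply it to the exceptional and classical types, respectively.

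\section{Notation and the main result}\label{sec:notation}
Let $G$ be a complex simple group of rank $r$, not of type $A$, and let $P\ne G$ be a parabolic subgroup. Denote their Weyl groups by $W\supset W_P$. Let $V_\Q$ be the rational reflection representation, with an invariant inner product $(\ ,\ )$, and put $V=V_\Q\otimes\C$. Let $S$ be the ring of polynomial functions on $V_\Q$. Choose basic invariants $f_1=\frac12(x,x),f_2,\ldots,f_r\in S^W$, of degrees $d_1\le\cdots\le d_r=h$. Here $h$ is the Coxeter number, $d_1<d_2$, and $d_i+d_{r+1-i}=h+2$. Set
\[
 I=(f_1,\ldots,f_r)S,\qquad \cC=S/I,\qquad R=S^{W_P},\qquad I_R=I\cap R.
\]
Then $R$ is a polynomial ring, $I_R$ is generated by the regular sequence $f_1,\ldots,f_r$, and
\[
 H:=H^*(G/P;\Q)=R/I_R=\cC^{W_P}
\]
by \cite{Borel}. We grade by polynomial degree, so that $H_k=H^{2k}(G/P;\Q)$. The group $W_P$ is the pointwise stabilizer of $H_1$.

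For a nonzero rational linear form $w$, let $H(w)\subset\cC$ be the ring of invariants of the stabilizer of $w$. It is the cohomology ring of a flag manifold on which $w$ is a K\"ahler class. The complex dimension $N(w)$ of this manifold is the number of positive roots not orthogonal to $w$. Thus $w^{N(w)}\ne0$, and by the hard Lefschetz theorem multiplication by $w$ is injective on $H(w)_k$ for $2k<N(w)$.

An endomorphism always means a graded unital $\Q$-algebra endomorphism $\varphi$ of $H$. If $\varphi$ is bijective on $H_1$, then it is nonzero in the top degree, hence invertible by Poincar\'e duality. We call $\varphi$
\begin{itemize}
\item \emph{trivial} if it vanishes in positive degrees;
\item \emph{standard} if $\varphi(u)=u\circ T$ for some $T\in GL(V_\Q)$ normalizing $W$ and $W_P$;
\item \emph{spherical} if its image is $\Q\oplus\Q g$, where $g\ne0$ has degree $h/2$ and $g^2=0$.
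\end{itemize}

Types $B_n$ and $C_n$ give the same rings, so we write $B_n$ for both. In types $B_n$ and $D_n$ we use the usual coordinates, write $p_k$ and $e_k$ for the power sums and elementary symmetric polynomials, and take $f_2=p_4/4$. After a signed permutation of the coordinates, $\{1,\ldots,n\}$ is divided into blocks $J_1,\ldots,J_s,J_0$ such that $W_P$ is the product of the symmetric groups of $J_1,\ldots,J_s$ and the Weyl group of type $B$ or $D$ on $J_0$. We call $(n_1,\ldots,n_s;n_0)$, where $n_j=|J_j|$, the \emph{shape} of $P$. The block $J_0$ may be empty, and $n_0\ne1$ in type $D$. A \emph{singleton} is a block $J_j$ of size one with $j\ge1$.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a nontrivial endomorphism of $H$.

If $\varphi$ is invertible, then it is standard. The only exception is type $B_3$ with shape $(3;0)$, where $H$ is the cohomology ring of the six-dimensional quadric and $\varphi$ is standard for $D_4$.

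If $\varphi$ is not invertible, then $G$ is classical of rank at least $3$, and one of the following holds.
\begin{enumerate}
\item[(a)] The type is $B_n$, there is a singleton $\{i\}$, and $\varphi(H)\subseteq H(x_i)=\Q[x_i]/(x_i^{2n})$.
\item[(b)] The endomorphism is spherical. The type is either $B_n$ with $n$ odd and shape $(n;0)$, or $D_n$ with $n$ even and shape $(n;0)$, $(1;n-1)$ or $(n-1,1;0)$.
\item[(c)] The type is $D_n$, the shape is $(n-1,1;0)$, and $\varphi(H)\subseteq H(w)$, where $w=x_n$ or $w=x_1+\cdots+x_{n-1}\pm x_n$.
\end{enumerate}
\end{theorem}

The rings $H(w)$ in (c) are those of a quadric and of two spinor varieties. The examples below show that all three cases occur.

\begin{corollary}
If $G$ is of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, then every self-map of $G/P$ of degree zero vanishes on reduced rational cohomology. Every other self-map induces a standard automorphism.
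\end{corollary}
\begin{proof}
By Poincar\'e duality, a self-map induces an automorphism exactly when its degree is nonzero. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
Let $P$ be maximal. A nontrivial endomorphism vanishing on $H^2(G/P;\Q)$ exists if and only if $G/P$ is one of
\[
 Sp(m)/U(m),\qquad SO(2m+1)/U(m)\cong SO(2m+2)/U(m+1),
\]
or the quadric of dimension $2m$, where $m\ge3$ is odd.
\end{corollary}
\begin{proof}
For maximal $P$, case (c) does not occur, and in case (a) the ring is generated by $H_1$. The listed manifolds are those remaining in case (b). Examples~\ref{ex:quadric} and~\ref{ex:families} give the required endomorphisms.
\end{proof}

\begin{example}\label{ex:quadric}
We check the theorem for quadrics. In type $B_n$, the shape $(1;n-1)$ gives $H=\Q[x]/(x^{2n})$, whose endomorphisms are scalings. In type $D_n$, it gives
\[
 H=\Q[x,\varepsilon]/\bigl(x\varepsilon,\ \varepsilon^2-(-1)^{n-1}x^{2n-2}\bigr),
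 \qquad x=x_1,\quad \varepsilon=x_2\cdots x_n.
\]
Write $\varphi(x)=tx$ and $\varphi(\varepsilon)=\alpha\varepsilon+\beta x^{n-1}$. If $t\ne0$, the relations give $\beta=0$ and $\alpha=\pm t^{n-1}$, so $\varphi$ is standard. If $t=0$, they reduce to $\beta^2=(-1)^n\alpha^2$. This has nonzero solutions exactly when $n$ is even, and they are spherical. The case $n=4$ also covers type $B_3$ with shape $(3;0)$, since $SO(7)/U(3)$ is the six-dimensional quadric.
\end{example}

\begin{example}\label{ex:families}
In type $B_n$, put $C_j=\prod_{k\in J_j}(1+x_k)$ for $j\ge1$ and $C_0=\prod_{k\in J_0}(1-x_k^2)$. The relations of $H$ say that $\prod_k(1-x_k^2)=1$. Hence the endomorphisms in (a) are given by $C_j\mapsto F_j(x_i)$ and $C_0\mapsto F_0(x_i^2)$, where $F_j\in\Q[x]$, $F_j(0)=1$, $\deg F_j\le n_j$, and
\[
 F_0(x^2)\prod_{j\ge1}F_j(x)F_j(-x)=1+\alpha x^{2n}\qquad(\alpha\in\Q).
\]
For the shape $(1,2;0)$ we may take $F_1=1+x$ and $F_2=1+x+x^2$. For the shape $(n;0)$ with $n$ odd, the assignment $C_1\mapsto1+x_1\cdots x_n$ is spherical.

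In type $D_n$, the projection $SO(2n)/(U(n-1)\times U(1))\to SO(2n)/U(n)$ has a section with image $SO(2n-1)/U(n-1)$. The resulting retraction is of kind (c). For even $n$, another example is
\[
 x_n\mapsto x_n,\qquad C_1\mapsto1+x_n+\cdots+x_n^{n-2}+x_1\cdots x_{n-1}.
\]
\end{example}

\section{The commutation rule}\label{sec:rule}
\subsection{The Coxeter cone}
Put $\zeta=\exp(2\pi\sqrt{-1}/h)$. We use the following facts from \cite{Springer}. A Coxeter element $c$ has eigenvalues $\zeta^{d_i-1}$. Its $\zeta$-eigenspace is a line $\C\omega$, and $\omega$ is regular: its stabilizer is trivial, and the $df_i$ are independent at $\omega$. Moreover,
\[
 \Gamma:=\{x\in V:f_1(x)=\cdots=f_{r-1}(x)=0\}=W\cdot\C\omega.
\]
Finally, for an element of any finite reflection group, the multiplicity of a primitive $k$th root of unity as an eigenvalue is at most the number of degrees divisible by $k$. We choose $\omega$ with coordinates in $\Q(\zeta)$.

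\begin{lemma}\label{lem:evaluate}
A homogeneous polynomial vanishing on $W\omega$, or equivalently on $\Gamma$, lies in $I$. An element of $I$ of degree less than $h$ vanishes on $\Gamma$.
\end{lemma}
\begin{proof}
Put $q=f_r(\omega)\ne0$. The ideal $(f_1,\ldots,f_{r-1},f_r-q)$ of $\C[V]$ has codimension $|W|$, so it is the ideal of $W\omega$. A homogeneous $u$ vanishing on this orbit therefore equals $b(f_r-q)$ in $\C[V]/(f_1,\ldots,f_{r-1})$. Since $f_r$ is not a zero divisor there, a nonzero product of this form is not homogeneous. Hence $u\in(f_1,\ldots,f_{r-1})$. The second assertion is clear.
\end{proof}

Lift $\varphi$ to a graded endomorphism $\Phi$ of the polynomial ring $R$. It preserves $I_R$. For $x\in V$, an \emph{image} of $x$ is a point $\eta\in V$ with $\Phi(u)(x)=u(\eta)$ for all $u\in R$. The images of $x$ form one $W_P$-orbit. For degree reasons, $\Phi(f_i)$ vanishes on $\Gamma$ for $i<r$, and
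\[
 \Phi(f_r)=af_r\quad\text{on }\Gamma
\]
for some $a\in\Q$. Thus points of $\Gamma$ have their images in $\Gamma$. If $a=0$, these images are zero, and $\varphi$ is trivial by Lemma~\ref{lem:evaluate}. \emph{From now on $\varphi$ is nontrivial, so $a\ne0$.} Nonzero points of $\Gamma$ then have nonzero, hence regular, images.

\subsection{Gradient derivations}\label{sec:gradient}
For $f\in S^W$, define $D_fu=(\nabla f,\nabla u)$. This derivation commutes with $W$ and preserves $I$, so it acts on $\cC$, on $H$ and on each $H(w)$. Let $\cA$ be the rational span of $f_1,\ldots,f_r$, and give a homogeneous $f\in\cA$ the weight $|f|=\deg f-2$. An invariant is decomposable if it is a sum of products of two invariants of positive degree. Define a commutative product on $\cA$, additive on weights, by
\[
 D_fg\equiv(|f|+|g|+2)\,f*g\pmod{\text{decomposables}}.
\]
Its unit is $f_1$, and $D_{f_1}=\sE$ is the Euler derivation. Let $\langle f,g\rangle$ be the coefficient of $f_r$ in $f*g$. Since $\deg D_fg<2h$, we have
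\begin{equation}\label{eq:gram}
 D_fg=h\langle f,g\rangle f_r\quad\text{on }\Gamma.
\end{equation}
The vectors $\nabla f_i(\omega)$ form a basis of $V$, so the pairing is nondegenerate. Let $f^1,\ldots,f^r$ be the basis dual to $f_1,\ldots,f_r$. For every $u\in S$,
\begin{equation}\label{eq:newton}
 \sum_i(D_{f^i}u)\,df_i=hf_r\,du\quad\text{at each point of }\Gamma,
\end{equation}
because by \eqref{eq:gram} both sides take the same value on each $\nabla f_j$.

For $0\ne f\in\cA$, the map $v\mapsto D_fv$ from linear forms to $\cC$ is equivariant, and it is nonzero by Lemma~\ref{lem:evaluate}. It is therefore injective.

\begin{lemma}\label{lem:product}
For homogeneous $f,g,k\in\cA$ and a linear form $v$,
\[
 D_fD_gv=(1+|g|)D_{f*g}v\quad\text{in }\cC,
 \qquad \langle f*g,k\rangle=\langle f,g*k\rangle.
\]
\end{lemma}
\begin{proof}
The equivariant polynomial vector fields form a free $S^W$-module on the $\nabla f_i$ \cite{Solomon}. Hence
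\[
 \Hess(g)\nabla f=\nabla l+\sum_ib_i\nabla f_i,
\]
where $l\in\cA$ has weight $|f|+|g|$ and the $b_i$ are invariants of positive degree. Taking the inner product with $x$ gives $(1+|g|)D_fg\equiv(|f|+|g|+2)l$ modulo decomposables. Thus $l=(1+|g|)f*g$, and applying $v$ proves the first identity.

For the second, we may assume $|f|+|g|+|k|=h-2$. The $b_i$ then vanish on $\Gamma$, and
\[
 (\Hess(g)\nabla f,\nabla k)=(1+|g|)h\langle f*g,k\rangle f_r\quad\text{on }\Gamma.
\]
The left side is symmetric in $f$ and $k$.
\end{proof}

\subsection{The rule and its first variation}
Extend $*$ and $\langle\ ,\ \rangle$ bilinearly to $R\otimes\cA$, and identify $b\in R$ with $b\otimes f_1$. Write $\Phi(f_i)=\sum_jM_{ij}f_j$, with $M_{ij}\in R$ of degree $d_i-d_j$. Let $M$ be the $R$-linear map with $Mf_i=\sum_jM_{ij}\otimes f_j$. For $f\in\cA$, define $\widehat f\in R\otimes\cA$ by
\[
 a\langle\widehat f,g\rangle=\langle f,Mg\rangle\qquad(g\in\cA).
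\]
For $k=\sum b_i\otimes f_i$, put $\delta_k(u)=\sum b_i\Phi(D_{f_i}u)$. This is a $\Phi$-derivation, that is, a linear map $X\colon R\to R$ with $X(uu')=\Phi(u)X(u')+\Phi(u')X(u)$. It descends to $H$.

\begin{proposition}\label{prop:first}
For $f\in\cA$ and $u\in R$, we have $D_f\Phi(u)=\delta_{\widehat f}(u)$ on $\Gamma$. In particular, $D_f\varphi=\delta_{\widehat f}$ on $H$.
\end{proposition}
\begin{proof}
Put $X=D_f\Phi-\delta_{\widehat f}$. Apply $D_f$ to $\sum_jM_{ij}f_j$ and restrict to $\Gamma$. The terms in which $M_{ij}$ is differentiated vanish, since $f_j=0$ for $j<r$ and $M_{ir}$ is constant. By \eqref{eq:gram}, what remains is
\[
 h\langle f,Mf_i\rangle f_r=h\langle\widehat f,f_i\rangle af_r=\delta_{\widehat f}(f_i).
\]
For $0\ne x\in\Gamma$, the map $u\mapsto X(u)(x)$ is a tangent vector to $V/W_P$ at a regular point, where the $f_i$ are local coordinates. It kills every $f_i$, so it is zero. Lemma~\ref{lem:evaluate} gives the assertion on $H$.
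\end{proof}

Let $e=d_2-2$ be the least positive weight, and let $y\in\cA$ have weight $e$. By homogeneity,
\[
 z:=\widehat y=\kappa(y)+\lambda,
\]
where $\kappa(y)\in\cA$ has weight $e$ and $\lambda=\lambda_y\in R$ has degree $e$. Both depend linearly on $y$. Proposition~\ref{prop:first} becomes
\begin{equation}\label{eq:rule}
 D_y\varphi=\varphi D_{\kappa(y)}+\lambda\,\varphi\sE.
\end{equation}
Except in type $D_4$, the element $y$ is unique up to scale, and we write $\kappa(y)=\kappa y$ with $\kappa\in\Q$.

\begin{proposition}\label{prop:second}
For every $f\in\cA$, the following identity holds on $H$:
\begin{equation}\label{eq:second}
 (h-e)\bigl(D_{f*y}\varphi-\delta_{\widehat f*z}\bigr)
 =e\lambda D_f\varphi-(D_f\lambda)\,\varphi\sE.
\end{equation}
\end{proposition}
\begin{proof}
The $\Phi$-derivation $X$ above takes values in $I_R$. Since $R$ is a polynomial ring, $X=\sum_if_i\xi_i$ for some $\Phi$-derivations $\xi_i$. Let $\mathsf N$ be the operator multiplying a homogeneous element of $\cA$ by its degree. We compute $X(g)$, for $g\in\cA$, in $I_R/I_R^2=H\otimes\cA$. Decomposable invariants and their images under $\Phi$ contain two factors from $I_R$ and drop out. Hence
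\[
 \sum_i\xi_i(g)\otimes f_i=(D_fM)g+\mathsf N(f*Mg)-M\mathsf N(\widehat f*g),
\]
where $D_f$ acts on the entries of $M$.

Pair this equation with $y$. For homogeneous $k\in\cA$, we have $\langle k,\mathsf Nl\rangle=(h-|k|)\langle k,l\rangle$. By Lemma~\ref{lem:product}, the three terms on the right give
\[
 a\langle D_f\lambda,g\rangle,\qquad
 a(h-e)\langle\widehat{f*y},g\rangle,\qquad
 -a\bigl\langle\widehat f*((h-e)z+e\lambda),g\bigr\rangle.
\]
Thus the $\Phi$-derivation $\xi=a^{-1}\sum_i\langle y,f_i\rangle\xi_i$ satisfies $\xi(g)=\langle K,g\rangle$ in $H$, where
\[
 K=(h-e)\bigl(\widehat{f*y}-\widehat f*z\bigr)+D_f\lambda-e\lambda\widehat f.
\]
It follows that $\delta_K(u)=\sum_i\xi(f_i)\Phi(D_{f^i}u)$ in $H$. This is the contraction of $\xi$ with the form $\sum_i(D_{f^i}u)\,df_i$. Expand that form in the differentials of a set of polynomial generators of $R$. These differentials are independent on $\Gamma\setminus\{0\}$, so \eqref{eq:newton} and Lemma~\ref{lem:evaluate} show that all coefficients lie in $I_R$. Therefore $\delta_K=0$ on $H$. By Proposition~\ref{prop:first}, this is \eqref{eq:second}.
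\end{proof}

\subsection{The correction term}
For a linear form $w$, define
\[
 w_1=D_yw,\qquad w_2=D_{y*y}w=\frac{D_y^2w}{1+e},\qquad Z_y(w)=w_1^2-ww_2\quad\text{in }\cC.
\]

\begin{proposition}\label{prop:lambda}
Let $r\ge3$ and $0\ne w\in\varphi(H_1)$. There is $\gamma\in\Q$ such that
\[
 \lambda=\gamma w^e\qquad\text{and}\qquad\gamma\,w^{e-1}Z_y(w)=0\quad\text{in }H.
\]
\end{proposition}
\begin{proof}
Let $w=\varphi(v)$, and abbreviate $[k]=\delta_k(v)$ for $k\in H\otimes\cA$. Then $[\widehat f\,]=D_fw$. For homogeneous $g\in\cA$, Proposition~\ref{prop:first} and Lemma~\ref{lem:product} give
\begin{equation}\label{eq:bracket}
 D_f[g]=(1+|g|)[\widehat f*g].
\end{equation}
Apply $D_f$ to $w_1=[z]=[\kappa(y)]+\lambda w$. We obtain
\[
 (1+e)\bigl(D_{f*y}w-[\widehat f*z]\bigr)=wD_f\lambda-e\lambda D_fw.
\]
Equation \eqref{eq:second}, applied to $v$, is the same equation with $e-h$ in place of $1+e$. Hence both sides vanish:
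\begin{equation}\label{eq:both}
 D_{f*y}w=[\widehat f*z],\qquad wD_f\lambda=e\lambda D_fw.
\end{equation}

Consider the vector field $U=w\nabla\lambda-e\lambda\nabla w$. For $i<r$, the polynomial $(U,\nabla f_i)$ lies in $I$ by \eqref{eq:both}. Its degree is at most $e+d_{r-1}-1=h-1$, so it vanishes on $\Gamma$. At $0\ne x\in\Gamma$, the vectors orthogonal to $\nabla f_1,\ldots,\nabla f_{r-1}$ are the multiples of $x$. Thus $x\wedge U$ vanishes on $\Gamma$. Its coordinates have degree $e+1<d_2$, so they are divisible by $f_1$. Consequently, the differential of $\lambda/w^e$ vanishes along the cone $f_1=0$. This cone is irreducible because $r\ge3$, and so $\lambda\equiv\gamma w^e$ modulo $f_1$.

Now put
\[
 w_3=D_{y*(y*y)}w,\qquad \Pi=w_1D_y\lambda-e\lambda w_2=e\gamma w^{e-1}Z_y(w).
\]
By \eqref{eq:both}, $w_2=[z*z]$. Applying $D_y$ and using \eqref{eq:bracket} gives
\begin{equation}\label{eq:third}
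 (1+2e)\bigl(w_3-[z*(z*z)]\bigr)=2\Pi.
\end{equation}
Next take $u=D_{\kappa(y)}v$, so that $\varphi(u)=w_1-\gamma w^{e+1}$. Then
\begin{align*}
 D_{y*y}\varphi(u)&=(1+e)(w_3-\lambda w_2),\\
 \delta_{z*z}(u)&=(1+e)\bigl([z*(z*z)]-\lambda w_2\bigr),\\
 e\lambda D_y\varphi(u)-(D_y\lambda)\varphi(\sE u)&=-(1+e)\Pi.
\end{align*}
Hence \eqref{eq:second} with $f=y$ gives $(h-e)(w_3-[z*(z*z)])=-\Pi$. Comparison with \eqref{eq:third} shows that $\Pi=0$.
\end{proof}

In types $B_n$ and $D_n$, a \emph{quadric class} is a nonzero multiple of some $x_i$ or, in types $B_3$ and $D_4$, of some $\pm x_1\pm\cdots\pm x_n$. The exceptional types have no quadric classes. We shall use two presentations from \cite[Section~5]{CMP}, in which $w$ has degree one. For the Cayley plane $E_6/P_1$, after subtracting $w^4$ from the generator of degree four,
\begin{equation}\label{eq:cayley}
 H=\Q[w,u]/\bigl(3wu^2-w^9,\ u^3-9w^8u-5w^{12}\bigr).
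\end{equation}
For the Freudenthal variety $E_7/P_7$, we have $H=\Q[w,s,t]/(\rho_{10},\rho_{14},\rho_{18})$, where $\deg s=5$, $\deg t=9$, and
\begin{equation}\label{eq:freudenthal}
\begin{aligned}
 \rho_{10}&=s^2-10sw^5+2tw+4w^{10},\\
 \rho_{14}&=2st-12sw^9+2tw^5+5w^{14},\\
 \rho_{18}&=t^2+922sw^{13}-198tw^9-385w^{18}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:dichotomy}
Let the type be $E_6$, $E_7$, $B_n$ with $n\ge3$, or $D_n$. Suppose that $\varphi(H_1)\ne0$. Then either $\lambda_y=0$ in $H$ for all $y$, or $\varphi(H_1)$ is spanned by a quadric class.
\end{proposition}
\begin{proof}
Suppose that some $\lambda_y$ is nonzero. The nonzero elements of $\varphi(H_1)$ then have proportional $e$th powers in the domain $\C[V]/(f_1)$, so $\varphi(H_1)=\Q w$ is a line. In Proposition~\ref{prop:lambda}, $\gamma$ is a nonzero linear function of $y$. Hence $w^{e-1}Z_y(w)=0$ for every $y$. We take $y=f_2$ and write $Z=Z_y(w)$.

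\emph{Classical types.} Here $e=2$ and $D_y=\sum x_i^3\partial_i$. Put $X_i=x_i^2$. If $w=\sum a_ix_i$, then
\[
 Z=-\sum_{i<j}a_ia_jx_ix_j(X_i-X_j)^2.
\]
The ring $\cC(B_n)$ is free, on the squarefree monomials in the $x_i$, over the coinvariant ring of $S_n$ in the $X_i$. Setting a variable equal to zero maps both $\cC(B_n)$ and $\cC(D_n)$ to $\cC(B_{n-1})$. In $\cC(B_3)$, the coefficient of $x_1$ in $wZ$ is $-3a_1(a_2^2-a_3^2)X_1^2X_2$. In $\cC(B_4)$, the coefficient of $x_1x_2x_3$ is $4a_1a_2a_3X_4^2$. The same holds for any choice of indices. If two of the $a_i$ are nonzero, the first formula shows that all $a_i^2$ are equal. The second then forces the type to be $B_3$ or $D_4$. Thus $w$ is a quadric class.

\emph{Types $E_6$ and $E_7$.} Here $(e,h)=(3,12)$ or $(4,18)$. The representation $\operatorname{Sym}^2V^*$ is the sum of the invariant line and an irreducible representation, of dimension $20$ or $27$; see the tables in \cite{GP}. The equivariant map $v^2\mapsto Z_y(v)$ kills the invariant line. It is nonzero, since $Z_y(v)(\omega)\ne0$ when $v$ vanishes at $\omega$ but not at $\nabla y(\omega)$. Its kernel is therefore the invariant line, and $Z\ne0$.

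Since $3e+1<h$, a representative of $w^{e-1}Z$ vanishes on $\Gamma$. So does a representative of $wZ$, and hence $wZ=0$ in $H(w)$. The hard Lefschetz theorem gives $N(w)\le4e+4$. In type $E_7$ this contradicts $N(w)\ge27$. In type $E_6$ it leaves only the Cayley plane, and we may assume that $w$ is the generator in \eqref{eq:cayley}. Then $Z$ is a nonzero multiple of $3u^2-w^8$. After rescaling $y$, we have $w_1=u+\beta w^4$ and $Z=u^2-w^8/3$. These equations give $w_2=2\beta w^3u+(\beta^2+\frac13)w^7$. From $D_yw_1=4w_2$ we get $D_yu=4\beta w^3u+\frac43w^7$. Therefore
\[
 0=D_y(3wu^2-w^9)=3u^3-w^8u=26w^8u+15w^{12}.
\]
This is impossible, since $w^8u$ and $w^{12}$ are independent.
\end{proof}

\section{The exceptional types}\label{sec:exceptional}
This section also treats $B_2$ and $D_4$.

\subsection{Construction of the linear map}
\begin{proposition}\label{prop:linear}
In types $B_2$, $G_2$, $F_4$ and $E_8$, the endomorphism $\varphi$ is standard. The same holds in types $D_4$, $E_6$ and $E_7$ if $\varphi(H_1)\ne0$ and every $\lambda_y$ vanishes in $H$.
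\end{proposition}
\begin{proof}
Consider pairs $(F,F')$ of $W$-equivariant self-maps of $V_\Q\otimes\overline\Q$ such that
\begin{equation}\label{eq:pair}
 \varphi(v)\bigl(F(x)\bigr)=v\bigl(F'(\eta)\bigr)\qquad(v\in H_1)
\end{equation}
whenever $\eta$ is an image of an algebraic point $x\in\Gamma$. The identity maps form such a pair. Since $\varphi$ is rational, composing both maps with an element of $\operatorname{Gal}(\overline\Q/\Q)$ gives another. We claim that the vectors $F(\omega)$ span $V$.

The Galois conjugates of $\omega$ give the eigenvectors of $c$ whose exponents $d_i-1$ are prime to $h$. In types $B_2$, $G_2$, $F_4$ and $E_8$, these are all the exponents. In particular, no nonzero rational linear form vanishes at a nonzero point of $\Gamma$, so $\varphi(H_1)\ne0$ in these types too.

In the other three types, \eqref{eq:rule} gives $D_y\varphi=\varphi D_{\kappa(y)}$. By Lemma~\ref{lem:evaluate}, $(\nabla y,\nabla\kappa(y))$ is a pair as in \eqref{eq:pair}. These pairs and their conjugates supply the missing exponents $3,3$ of $D_4$ and $4,8$ of $E_6$.

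In type $E_7$ the missing exponent is $9$. It is supplied by the pair $(\nabla(y*y),\kappa^2\nabla(y*y))$, provided that $y*y\ne0$. To check this, let $f$ be the sum of the sixth powers of the $56$ minuscule weights. Restrict it to a reflecting hyperplane, on which $W(D_6)$ acts. The $32$ half-spin weights contribute the monomial $x_1\cdots x_6$. Hence the restriction is $\alpha p_6+\beta x_1\cdots x_6$ modulo decomposables, with $\alpha,\beta\in\Q$ and $\beta\ne0$. The field $\nabla f$ is tangent to the hyperplane, so $D_ff$ restricts to $(36\alpha^2+\beta^2/5)p_{10}$ modulo decomposables. Thus $D_ff$ is indecomposable, and $y*y\ne0$. This proves the claim.

Choose pairs $(F_j,F_j')$, beginning with the identity, such that the $F_j(\omega)$ form a basis. Choose $\tau$ with $\tau^h=a$, and define a linear map $T$ by $TF_j(\omega)=F_j'(\tau\omega)$. For each $s\in W$, the point $s\omega$ has an image $s'\tau\omega$ with $s'\in W$. Then \eqref{eq:pair} gives
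\begin{equation}\label{eq:orbit}
 \varphi(v)\circ s=v\circ s'\circ T\qquad(v\in H_1).
\end{equation}
The orbit of a nonzero $\varphi(v)$ spans $V^*$, so $T$ is invertible. Hence $\varphi$ is bijective on $H_1$. For general $v\in H_1$, the orbits of $v$ and $\varphi(v)$ both have $|W/W_P|$ elements, and composition with $T$ maps the first onto the second. It follows that $T$ is rational, and that $W$ and $T^{-1}WT$ both act transitively on the orbit of $\varphi(v)$. They therefore generate a finite rational reflection group $W'$, which is an irreducible Weyl group of rank $r$.

Outside type $D_4$, comparison of the orders of these groups gives $W'=W$. Suppose that the type is $D_4$ and $T^{-1}WT\ne W$. Then $W'=W(F_4)$, and the two subgroups are generated by the long and by the short reflections. Each is normal with quotient $S_3$, generated by the two simple reflections of the other length. By transitivity, the stabilizer of $\varphi(v)$ maps onto both quotients. It is conjugate to a standard parabolic subgroup, which must then contain all four simple reflections. This contradicts $\varphi(v)\ne0$. Thus $T$ normalizes $W$ in every case.

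Put $T_s=s'Ts^{-1}$. By \eqref{eq:orbit}, each $T_s$ induces $\varphi$ on $H_1$. Hence $T_1$ normalizes $W_P$, and $T_sT_1^{-1}\in W_P$. Since $T_s(s\omega)=s'\tau\omega$, the point $T_1s\omega$ is an image of $s\omega$. Lemma~\ref{lem:evaluate} now gives $\varphi(u)=u\circ T_1$ for all $u$.
\end{proof}

\subsection{Types $E_6$ and $E_7$}
\begin{proposition}\label{prop:E}
In types $E_6$ and $E_7$, the endomorphism $\varphi$ is standard.
\end{proposition}
\begin{proof}
By Propositions~\ref{prop:dichotomy} and~\ref{prop:linear}, it suffices to rule out $\varphi(H_1)=0$. Assume this equality. Let $\eta$ be an image of a nonzero point of $\Gamma$, and let $c'$ be the Coxeter element with $c'\eta=\zeta\eta$. The rational space $H_1$ vanishes at $\eta$, hence on all eigenvectors of $c'$ with exponent prime to $h$.

In type $E_6$, it follows that $H_1$ lies in the plane on which $c'$ has order three. Thus $c'^3\in W_P$, and this element has $\sqrt{-1}$ as a double eigenvalue. So two degrees of $W_P$ are divisible by $4$, and $W_P$ has type $D_4$ or $D_5$. In type $E_7$ we get $c'^2\in W_P$ in the same way. So some degree of $W_P$ is divisible by $9$, and $W_P$ has type $E_6$. We exclude the three cases in turn.

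\emph{The subgroup $D_4\subset E_6$.} Here $H_1$ is the whole plane. Take $c=c_+c_-$ bipartite, where $c_+\in W_P$ is the product of the three simple reflections adjacent to the branch node. Since $c_+$ inverts $c$, some nonzero $x\in\C\omega$ satisfies $c_+x=\bar x$. All elements of $R$ are real at $x$, and hence at an image $\eta$ of $x$. Therefore $\bar\eta=s\eta$ with $s\in W_P$. Regularity of $\eta$ gives $s^{-1}c's=c'^{-1}$. This is impossible, because on $H_1$ the element $s$ is trivial and $c'$ has order three.

\emph{The subgroup $D_5\subset E_6$.} In \eqref{eq:cayley}, write $\varphi(u)=\alpha u+\beta w^4$. Then
\[
 0=\varphi(u)^3=3\alpha(3\alpha^2+\beta^2)w^8u+(5\alpha^3+\alpha^2\beta+\beta^3)w^{12}.
\]
Hence $\alpha=\beta=0$, and $\varphi$ is trivial.

\emph{The subgroup $E_6\subset E_7$.} By \eqref{eq:freudenthal}, $\varphi(s)^2=\varphi(t)^2=0$. Lemma~\ref{lem:evaluate} gives $\varphi(s)=0$. Write $g=\varphi(t)=\alpha t+\beta sw^4+\gamma w^9$. Comparing coefficients of $t^2$ shows that $g^2\equiv\alpha^2\rho_{18}$ modulo $(\rho_{10},\rho_{14})$. Let $\theta$ be a root of the irreducible cubic $\theta^3-9\theta^2+6\theta-1$. At the point $w=1$, $s=\theta$, $2t=-\theta^2+10\theta-4$, we have
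\[
 \rho_{10}=\rho_{14}=0,\qquad
 4\rho_{18}=399\theta^2-285\theta+49=(3\theta^2-6\theta+2)^2.
\]
Thus $2g=\pm\alpha(3\theta^2-6\theta+2)$ at this point. The coefficient of $\theta^2$ gives $-\alpha=\pm3\alpha$. So $\alpha=0$, and then $\beta=\gamma=0$. Again $\varphi$ is trivial.
\end{proof}

\subsection{Type $D_4$}
\begin{proposition}\label{prop:D4}
Theorem~\ref{thm:main} holds in type $D_4$.
\end{proposition}
\begin{proof}
By Propositions~\ref{prop:dichotomy} and~\ref{prop:linear}, we may assume that $\varphi(H_1)$ is zero or is spanned by a quadric class $w$. Up to conjugacy and triality, either $W_P$ fixes $x_1$ and $x_2$, or it has type $A_1^3$, $A_2$ or $A_3$. The last case is Example~\ref{ex:quadric}.

Suppose that $x_1,x_2\in H_1$. We have $x_1^6+x_1^4x_2^2+x_1^2x_2^4+x_2^6=0$ in $H$, whereas $w^6\ne0$ for every quadric class. Hence $\varphi(x_1)=\varphi(x_2)=0$. This is impossible, since a regular point has at most one zero coordinate. If $W_P$ has type $A_1^3$, then $H_1$ is spanned by a root. A root is not a quadric class and does not vanish at a regular point, so this case is impossible too.

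There remains the shape $(3,1;0)$. The ring $H$ is generated by $H_1$ and $\varepsilon=x_1x_2x_3$, and $\varepsilon^2=-x_4^6$. If $\varphi(H_1)=0$, then $\varphi$ is spherical. Otherwise $\lambda_y\in\Q w^2$ for all $y$. The classes $D_yw$ span a plane, so \eqref{eq:rule} shows that some $y'=\kappa(y)$ is nonzero. It also shows that $\varphi(D_{y'}H_1)\subseteq H(w)$. Write $y'=\alpha p_4/4+\beta x_1x_2x_3x_4$ modulo decomposables. Modulo the ideal generated by $H_1$,
\[
 D_{y'}(x_1+x_2+x_3)\equiv3\alpha\varepsilon,\qquad D_{y'}x_4\equiv\beta\varepsilon.
\]
Thus $H_1$ and $D_{y'}H_1$ generate $H$, and $\varphi(H)\subseteq H(w)$. This is case (c).
\end{proof}

\section{The classical types}\label{sec:classical}
Let the type be $B_n$ with $n\ge3$ or $D_n$ with $n\ge5$. We exclude the rings of Example~\ref{ex:quadric}. Put
\[
 m=h/2,\qquad D_{(k)}=\sum_ix_i^{2k+1}\partial_i,\qquad D=D_{(1)}=D_y.
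\]
Thus $m=n$ in type $B_n$ and $m=n-1$ in type $D_n$. By Lemma~\ref{lem:product}, $D_{(2)}=D_{y*y}$ and $D_{(3)}=D_{y*(y*y)}$ on $\cC$.

\subsection{The trinomial surface}
Let $\Sigma\subset\C^m$ be defined by $p_2=p_4=\cdots=p_{2m-4}=0$. On $\Sigma$ we have
\[
 \prod_{i=1}^m(Y-x_i^2)=Y^m-\sA Y-\sB,
\]
where $\sA=(-1)^me_{m-1}(x_1^2,x_2^2,\ldots)$ and $\sB=(-1)^{m-1}e_m(x_1^2,x_2^2,\ldots)$. Away from the origin, this trinomial has at least $m-1$ distinct nonzero roots. The Jacobian criterion therefore shows that $\Sigma\setminus\{0\}$ is smooth, and that $x_i$ vanishes there to order one along its zero set. Thus $\Sigma$ is a complete intersection surface with an isolated singularity. It is normal and, being a cone, irreducible.

The zero set of $f_1,\ldots,f_{r-2}$ is $\Sigma$ in type $B_n$. In type $D_n$ it is the union of $n$ copies $\Sigma_i\subset\{x_i=0\}$ of $\Sigma$. In both types, $\Gamma$ is cut out in it by $\sA=0$. A nonzero point of $\Gamma$ has $m$ nonzero coordinates. They are $h$th roots of $\sB$, one from each opposite pair.

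On $\Gamma$ we have $D\sA=h\sB$ and $D\sB=0$, while $Df_i=0$ for $i\le r-2$. By degree, $\Phi(\sA)=b\sA$ and $\Phi(\sB)=a(\sB+\lambda'\sA)$ modulo $f_1,\ldots,f_{r-2}$, with $b\in\Q$ and $\lambda'$ quadratic. Proposition~\ref{prop:first}, applied to $\sA$ and $\sB$, gives $b=\kappa a$ and $\lambda'=\lambda$ on $\Gamma$. Hence $\lambda'\equiv\lambda$ modulo $f_1$, and
\begin{equation}\label{eq:AB}
 \Phi(\sA)=\kappa a\sA,\qquad\Phi(\sB)=a(\sB+\lambda\sA)
 \quad\text{on each copy of }\Sigma.
\end{equation}

\subsection{The case $\kappa\ne0$}
\begin{proposition}\label{prop:kappa}
If $\kappa\ne0$, then $\varphi$ is standard or is as in case \textup{(c)}.
\end{proposition}
\begin{proof}
We first show that $\varphi(H_1)\ne0$ and $\lambda=0$. Let $v=\sum v_ix_i\in H_1$. Suppose that $\Phi(D^kv)$ vanishes at $0\ne x\in\Gamma$ for $0\le k<m$, and let $\eta$ be an image of $x$. Then $\sum_iv_i\eta_i^{2k+1}=0$ for these $k$. By Vandermonde's determinant, $v_i=0$ whenever $\eta_i\ne0$.

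By \eqref{eq:rule}, $\ker\varphi$ is stable under $D$. In type $B_n$, it follows that $\varphi$ is injective on $H_1$. If $\lambda\ne0$, then $H_1$ is spanned by a quadric class by Proposition~\ref{prop:dichotomy}, and we have excluded this. In type $D_n$, suppose that $\varphi(H_1)=0$ or $\lambda\ne0$. Propositions~\ref{prop:lambda} and~\ref{prop:dichotomy} and the rule \eqref{eq:rule} give an index $i$ with $\varphi(D^kH_1)\subseteq\Q x_i^{2k+1}$ for all $k$. Taking $x$ with $x_i=0$, we find that $H_1$ is spanned by one coordinate. This was also excluded.

Now fix $x\in\Gamma$ with $\sB(x)=1$, and an image $\eta$ of $x$. For small $t$, deform the nonzero coordinates of $x$ by $x_i(t)=x_i(1+tx_i(t)^2)^{1/h}$. This curve lies on a copy of $\Sigma$, with $\sA=t$ and $\sB=1$. Lagrange inversion gives
\[
 x_i(t)=\sum_{k\ge0}\gamma_kt^kx_i^{2k+1},\qquad
 \gamma_k=\frac1{2k+1}\binom{(2k+1)/h}{k}.
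\]
Since $h$ is even, no $\gamma_k$ vanishes. By \eqref{eq:AB}, an image of $x(t)$ is obtained from $\eta$ by the same series, with $\kappa t$ in place of $t$. Choose $\theta$ with $\theta^2=\kappa$. If $\varphi(v)=\sum a_ix_i$, comparison of the coefficients of $t^k$ gives
\begin{equation}\label{eq:odd}
 \theta\sum_ia_ix_i^{2k+1}=\sum_jv_j(\theta\eta_j)^{2k+1}\qquad(k\ge0).
\end{equation}
The sequences $(\xi^{2k+1})_{k\ge0}$, for numbers $\xi\ne0$ with distinct squares, are linearly independent. For some $x$ and $v$ the left side is a nonzero sequence. Then some $\theta\eta_j$ is an $h$th root of unity, so $\theta^ha=1$. Consequently, for every $x$, the nonzero coordinates of $\theta\eta$ are a signed permutation of those of $x$, and $\theta a_i=\pm v_j$ when $\theta\eta_j=\pm x_i\ne0$. In particular, $\theta\in\Q$. After composing $\varphi$ with a scaling, we may assume that $\theta=\kappa=a=1$.

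Let $\mathcal M$ be the multiset of the $n$ functionals $v\mapsto v_i$ on $H_1$, taken up to sign. Let $\mathcal M'$ be the multiset of their composites with $\varphi$. In type $B_n$ we have shown that $\mathcal M'=\mathcal M$. In type $D_n$ we have shown that deleting any one element from $\mathcal M'$ leaves a submultiset of $\mathcal M$.

Suppose that $\mathcal M'\ne\mathcal M$. Some functional occurs more often in $\mathcal M'$ than in $\mathcal M$, and every deleted element must equal it. So it occurs $n$ times in $\mathcal M'$ and $n-1$ times in $\mathcal M$, and it is nonzero. The shape is therefore $(n-1,1;0)$, and $\varphi(H_1)$ is spanned by $w=x_1+\cdots+x_{n-1}\pm x_n$. For this shape, $H$ is generated by $x_n$ and the odd power sums of $x_1,\ldots,x_{n-1}$, hence by the spaces $D^kH_1$. Since $\varphi$ commutes with $D$, we get $\varphi(H)\subseteq H(w)$. This is case (c).

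Suppose that $\mathcal M'=\mathcal M$. Then $\varphi$ agrees on $H_1$ with a signed permutation. After composing with a standard automorphism, we may assume that $\varphi$ is the identity on $H_1$. By \eqref{eq:odd}, $x$ and $\eta$ have the same coordinates in each block $J_j$ with $j\ge1$, up to order. Their coordinates in $J_0$ then agree up to order and signs. By Lemma~\ref{lem:evaluate}, $\varphi$ is the identity, unless the type is $D_n$ and $n_0\ge2$.

In that case, let $s$ be the sign change of one coordinate in $J_0$, and put $\varepsilon=\prod_{i\in J_0}x_i$. Then $R=R^s\oplus\varepsilon R^s$, and $\Phi(u)=u$ on $\Gamma$ for $u\in R^s$. Write $\Phi(\varepsilon)=\gamma\varepsilon+b$ with $\gamma\in\Q$ and $b\in R^s$. Since $\varphi$ is invertible, $\gamma\ne0$. On the $s$-stable set $\Gamma$ we have $(\pm\gamma\varepsilon+b)^2=\varepsilon^2$. Hence $b$ vanishes on $\Gamma$, both where $\varepsilon\ne0$ and where $\varepsilon=0$, and $\gamma=\pm1$. Thus $\varphi$ is the identity or is induced by $s$.
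\end{proof}

\subsection{The case $\kappa=0$}
Assume that $\kappa=0$, and fix a copy of $\Sigma$. By \eqref{eq:AB}, the images of its points lie in $\Gamma$. Since $\Sigma$ is irreducible, they lie in $W_P\cdot\C\eta$ for a single $0\ne\eta\in\Gamma$.

Let $d$ be the order of the group of scalars $\xi$ with $\xi\eta\in W_P\eta$. As $R$ separates $W_P$-orbits, $d$ is the greatest common divisor of the degrees of the homogeneous $u\in R$ with $u(\eta)\ne0$. So the ring of restrictions $u(t\eta)$, for $u\in R\otimes\C$, has normalization $\C[t^d]$. Since $\Sigma$ is normal, there is $g\in\C[\Sigma]$ of degree $d$ such that
\begin{equation}\label{eq:g}
 \Phi(u)=u(\eta)\,g^{\deg u/d},\qquad g^{h/d}\in\C^*(\sB+\lambda\sA)
 \quad\text{on }\Sigma.
\end{equation}
The first expression is read as zero when $d\nmid\deg u$.

Since quadrics are excluded, some block $J_j$ with $j\ge1$ contains a nonzero coordinate of $\eta$. The nonzero coordinates in this block are permuted by the $d$th roots of unity, and no two are opposite. Hence $d$ is odd. It follows that $d$ divides the number of nonzero coordinates of $\eta$ in each block, including $J_0$. In particular, $d\mid m$.

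\begin{lemma}\label{lem:power}
Suppose that $d<m$. If $d>1$, suppose also that, among the $m$ coordinates of $\Sigma$, every nonempty block has size at least $3$, apart from at most one singleton. Then there is an index $i$ such that $g\in\C^*x_i^d$ and $\lambda=x_i^2$ on $\Sigma$.
\end{lemma}
\begin{proof}
Let $d=1$. By \eqref{eq:g}, a power of $g$ is proportional to a rational element of the domain $\C[\Sigma]$. Hence the line $\C g$ is defined over $\Q$. Moreover, $g^{2m}=0$ in $\cC(B_m)$, so $N(g)<2m$. A rational form with $k$ nonzero coefficients has $N\ge2k(m-k)+k(k+1)/2$, which is at least $2m$ for $2\le k\le m$. Thus $g\in\C^*x_i$. Comparing $x_i^h=\sB+x_i^2\sA$ with \eqref{eq:g} gives $\lambda=x_i^2$.

Let $d\ge3$, so that $m\ge2d\ge6$. Here $z=\lambda$. Put $\mu=(h\lambda^2-D\lambda)/(h-2)$. The rule \eqref{eq:rule}, and \eqref{eq:second} for $f=y$ and $f=y*y$, give
\[
 D\varphi=\lambda\varphi\sE,\qquad D_{(2)}\varphi=\mu\varphi\sE,\qquad
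 (h-2)D_{(3)}\varphi=(h\lambda\mu-D_{(2)}\lambda)\varphi\sE.
\]
Substitute these formulas into $[D,D_{(2)}]=2D_{(3)}$. We find that $\Theta\,\varphi(u)=0$ for all $u$ of positive degree, where
\[
 \Theta=2h^2\lambda^3-2h(h-1)\lambda D\lambda+(h-2)D^2\lambda+(h-2)(h-4)D_{(2)}\lambda.
\]
Take a block $J_j$, $j\ge1$, containing a nonzero coordinate of $\eta$. One of its elementary symmetric polynomials $u$, of positive degree less than $m$, is nonzero at $\eta$. Otherwise the block would contain all $m$th roots of some number, and $d=m$. Then $\deg u\le m-d$, so $\deg u+6<h$. By \eqref{eq:g}, $\Phi(u)$ has no zero on $\Gamma\cap\Sigma$ except the origin. Lemma~\ref{lem:evaluate} therefore gives $\Theta=0$ in $\cC(B_m)$.

Let $v_j$ be the sum of the coordinates in $J_j$. On $\Sigma$, write
\[
 \lambda=\sum_{1\le j\le k}\beta_{jk}v_jv_k+\sum_{j\ge0}\alpha_j\sum_{i\in J_j}x_i^2,
\]
with $\beta_{jj}=0$ for the singleton. We determine the coefficients by setting variables equal to zero, which commutes with $D$ and $D_{(2)}$.

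First keep three variables of $J_j$, $j\ge1$, with sum $v$. In $\cC(B_3)$,
\[
 v^3p_3=p_3^2=-v^6/8,\qquad vp_5=v^6/16\ne0.
\]
With $\beta=\beta_{jj}$ we have $\lambda=\beta v^2$, and
\[
 \Theta=\tfrac18\beta\bigl(16h^2\beta^2+4h(h-1)\beta+(h-2)(h-3)\bigr)v^6.
\]
The quadratic factor has no real root, so $\beta_{jj}=0$.

Next keep in addition one variable $x'$ of another block $J_k$, $k\ge1$, and pass to $\cC(B_3)\otimes\Q[x']/(x'^2)$. If $\beta$ is the coefficient of $v_jv_k$, then $\lambda=\beta vx'$ and $\Theta=(h-1)(h-2)\beta p_5x'$. Hence all $\beta_{jk}$ vanish.

Finally, take two blocks $J_j,J_k$ of size at least $3$, where $j,k\ge0$. Keep two variables $x_1,x_2$ of the first and three of the second. Then $\lambda=\gamma(x_1^2+x_2^2)$ with $\gamma=\alpha_j-\alpha_k$. In $\cC(B_5)$ there is no relation of degree six between $x_1$ and $x_2$. The coefficients of $x_1^6$ and $x_1^4x_2^2$ in $\Theta/2h$ therefore give
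\[
 \gamma(\gamma-1)(h\gamma-h+2)=0,\qquad\gamma^2(3h\gamma-2h+2)=0.
\]
Since $h>4$, we get $\gamma=0$.

Thus $\lambda=\alpha x_i^2$ on $\Sigma$ for some $i$ and some $\alpha\in\Q$, and
\[
 \sB+\lambda\sA=x_i^2\bigl(x_i^{h-2}-(1-\alpha)\sA\bigr).
\]
If $\alpha\ne1$, this vanishes to order exactly two along $x_i=0$. That contradicts \eqref{eq:g}, since $h/d\ge4$. Hence $\alpha=1$, and $g\in\C^*x_i^d$.
\end{proof}

\begin{proposition}\label{prop:zero}
If $\kappa=0$, then $\varphi$ is as in case \textup{(a)}, \textup{(b)} or \textup{(c)}.
\end{proposition}
\begin{proof}
If $d=m$ for some copy of $\Sigma$, then $m$ is odd and a single block $J_j$, $j\ge1$, contains all nonzero coordinates of $\eta$. The shape is then $(n;0)$, or $(n-1,1;0)$ in type $D_n$. Suppose that $d=m$ for every copy. All images of points of $\Gamma$ then lie, up to $W_P$, on the line whose nonzero coordinates are proportional to the $m$th roots of unity. On this line, each element of $R$ is a polynomial in the function $e_m$ of that block, and $e_m^2$ is proportional to $f_r$. By Lemma~\ref{lem:evaluate}, $\varphi$ is spherical, and we are in case (b).

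Let the type be $B_n$, with $d<n$. If $d\ge3$, all block sizes are divisible by $d$. Lemma~\ref{lem:power} gives $\lambda=x_i^2$ in $H$, which is not $W_P$-invariant. Hence $d=1$ and $g\in\C^*x_i$. By \eqref{eq:g}, $g$ is a quotient of $W_P$-invariant functions, so $\{i\}$ is a singleton. Lemma~\ref{lem:evaluate} gives $\varphi(H)\subseteq H(x_i)$, which is case (a).

Let the type be $D_n$, and let $d(i)$ be the value of $d$ for $\Sigma_i$. Suppose that every $d(i)$ equals $1$. By Lemma~\ref{lem:power}, $\lambda$ is the square of a coordinate modulo $(x_i,p_2)$, for every $i$. Hence $\lambda=\sum\alpha_kx_k^2$, and after any one $\alpha_i$ is deleted, the others are equal except for one larger value. Deleting that larger value shows that there are two large values. Deleting a small value then gives a contradiction, since $n\ge5$.

So some $d(i)$ is at least $3$. All block sizes are divisible by $d(i)$, except for one that is congruent to $1$. Choose $l$ in this last block. Among the coordinates of $\Sigma_l$, every nonempty block has size at least $3$. As in type $B_n$, Lemma~\ref{lem:power} excludes $d(l)<m$. Hence $d(l)=m$, and the shape is $(n;0)$ or $(n-1,1;0)$.

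The value $d(i)$ depends only on the block of $i$. So the only case not yet treated has shape $(n-1,1;0)$, with $d(n)=m$ and $d(1)=\cdots=d(n-1)<m$. Lemma~\ref{lem:power} and $W_P$-invariance give $g\in\C^*x_n^{d(1)}$ on $\Sigma_1,\ldots,\Sigma_{n-1}$, and $\lambda=x_n^2$ in $H$. On $\Sigma_n$ we then have $g^2\in\C^*\sB$, so $g$ is proportional to $\varepsilon=x_1\cdots x_{n-1}$. Since $x_n$ vanishes on $\Sigma_n$ and $\varepsilon$ vanishes on the other copies, each $\Phi(u)$ agrees on $\Gamma$ with a polynomial in $x_n$ and $\varepsilon$. Lemma~\ref{lem:evaluate} gives $\varphi(H)\subseteq H(x_n)$, which is case (c).
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:linear}, \ref{prop:E} and~\ref{prop:D4} cover the exceptional types, $B_2$ and $D_4$. Example~\ref{ex:quadric} covers the quadrics. In all remaining cases, Propositions~\ref{prop:kappa} and~\ref{prop:zero} show that $\varphi$ is standard or is as in (a), (b) or (c). In the last three cases its image is a proper subring of $H$, so it is not invertible.
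\end{proof}

\begingroup\small
\begin{thebibliography}{99}
\bibitem{Arnold} V. I. Arnold, \emph{Indices of singular points of $1$-forms on a manifold with boundary, convolution of invariants of reflection groups, and singular projections of smooth surfaces}, Russian Math. Surveys \textbf{34} (1979), no.~2, 1--42.
\bibitem{Borel} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. (2) \textbf{57} (1953), 115--207.
\bibitem{CMP} P.-E. Chaput, L. Manivel and N. Perrin, \emph{Quantum cohomology of minuscule homogeneous spaces}, Transform. Groups \textbf{13} (2008), 47--89.
\bibitem{Duan} H. Duan, \emph{Self-maps of the Grassmannian of complex structures}, Compositio Math. \textbf{132} (2002), 159--175.
\bibitem{DHZ} H. Duan, R. Huang and X. Zhao, \emph{A classification of self-maps of generalized Grassmannians}, preprint (2026), arXiv:2608.25355.
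\bibitem{DZ} H. Duan and X. Zhao, \emph{The classification of cohomology endomorphisms of certain flag manifolds}, Pacific J. Math. \textbf{192} (2000), 93--102.
\bibitem{Dubrovin} B. Dubrovin, \emph{Differential geometry of the space of orbits of a Coxeter group}, Surv. Differ. Geom. \textbf{4} (1998), 181--211.
\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras}, Oxford University Press, 2000.
\bibitem{GH} H. H. Glover and W. D. Homer, \emph{Self-maps of flag manifolds}, Trans. Amer. Math. Soc. \textbf{267} (1981), 423--434.
\bibitem{HT} D. T. Hiep and D. L. H. Thuy, \emph{A Murnaghan--Nakayama rule for dual stable Grothendieck functions}, preprint (2026), arXiv:2611.07795.
\bibitem{Hoffman} M. Hoffman, \emph{Endomorphisms of the cohomology of complex Grassmannians}, Trans. Amer. Math. Soc. \textbf{281} (1984), 745--760.
\bibitem{HH} M. Hoffman and W. Homer, \emph{On cohomology automorphisms of complex flag manifolds}, Proc. Amer. Math. Soc. \textbf{91} (1984), 643--648.
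\bibitem{Lin} W. Lin, \emph{Cohomology endomorphisms and the fixed point property of flag manifolds}, preprint (2026), arXiv:2611.35297.
\bibitem{Papadima} S. Papadima, \emph{Rigidity properties of compact Lie groups modulo maximal tori}, Math. Ann. \textbf{275} (1986), 637--652.
\bibitem{Solomon} L. Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. \textbf{22} (1963), 57--64.
\bibitem{Springer} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. \textbf{25} (1974), 159--198.
\end{thebibliography}
\endgroup
\end{document}
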